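\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, url}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{abstract}
Two sets $A,B$ of positive integers form a \emph{bipartite Diophantine tuple} if $ab+n$ is a $k$-th power for all $a \in A$ and $b \in B$, where $k \geq 2$ and $n \neq 0$ are fixed. Tsang and Yip asked how many elements $A$ must have in order to force a bound for $|B|$ which depends only on $k$ and $n$. We answer this question for all $k$ and $n$: the number is three for squares, and two for higher powers. In particular, for any three distinct positive integers $a_1,a_2,a_3$, the number of positive integers $b$ for which $a_1b+1$, $a_2b+1$ and $a_3b+1$ are all squares is bounded by an absolute constant. We also prove that among any $m$ positive integers there are only $O(m^{3/2})$ pairs whose product is one less than a square. All results are unconditional.
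\end{abstract}

\title[]{Uniform bounds for bipartite Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $k \geq 2$ and $n \neq 0$ be integers. Two sets $A$ and $B$ of positive integers, each with at least two elements, are said to form a \emph{bipartite Diophantine tuple} if
$$
ab+n \quad \text{is a $k$-th power for all $a \in A$ and $b \in B$.}
$$
The name refers to the classical problem of finding sets in which the product of any two distinct elements is one less than a square, such as Fermat's set $\{1,3,8,120\}$. He, Togb\'e and Ziegler \cite{htz} proved that a set of positive integers with this property has at most four elements. The arguments which lead to such results make essential use of the relations among the smallest elements of the set. In the bipartite problem nothing is assumed about the products of two elements of $A$, or about the relative position of $A$ and $B$. For background on the subject we refer to the monograph \cite{dbook}.\\

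Siegel's theorem on integral points implies that $B$ is finite if $k \geq 3$, or if $k=2$ and $|A| \geq 3$, but it does not give a bound which is uniform in $A$. Tsang and Yip \cite[Question 1.3]{ty} asked for the smallest number $\ell$ such that $|A|=\ell$ implies a bound for $|B|$ in terms of $k$ and $n$ alone. Extending work of Bugeaud and Dujella \cite{bd}, Yip \cite{yip} had shown that $\ell \leq 9,6,5$ for $k=3,4,5$, respectively, and that $\ell \leq 4$ for $k \geq 6$. Assuming the $abc$ conjecture, Tsang and Yip obtained $\ell \leq 5$ for $k=3$, $\ell \leq 3$ for $k \in \{4,5\}$, and $\ell=2$ for $k \geq 6$. For squares they noted that the uniformity conjecture for rational points on curves predicts $\ell \leq 5$, and they recorded as open even the problem of bounding $\min\{|A|,|B|\}$ when $n=\pm 1$. Batta, Hajdu and Pongr\'acz \cite{bhp} had raised the latter problem for $n=1$, and had pointed out that a uniform bound in the case $|A|=3$ would solve it. (For $k=2$, $n=1$ and $|A|=3$, a bound for the \emph{size} of the elements of $B$ by a fixed power of $\max A$ has recently been announced in \cite{reg}. We do not use this result.)\\

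For squares two elements are never enough. Indeed, choose integers $p,q>|n|$ such that the product of $a_1=p^2-n$ and $a_2=q^2-n$ is not a square. For each of the infinitely many positive solutions of $T^2-a_1a_2W^2=1$, the numbers $x=pT+a_1qW$ and $y=qT+a_2pW$ satisfy
$$
a_2x^2-a_1y^2=n(a_2-a_1), \qquad x^2 \equiv n \pmod{a_1}.
$$
Hence $b=(x^2-n)/a_1$ is a positive integer with $a_1b+n=x^2$ and $a_2b+n=y^2$. Our first theorem says that Pell's equation is the only obstruction.

\begin{theorem} \label{th1}
Let $r=3$ if $k=2$, and let $r=2$ if $k \geq 3$. There is a constant $C$, depending only on $k$, with the following property. For every integer $n \neq 0$ and all positive integers $a_1 < \dots < a_r$, there are at most $C$ integers $b > (2|n|)^C$ for which
$$
a_1b+n,~\dots,~a_rb+n
$$
are all $k$-th powers.
\end{theorem}

Thus $|A| \geq r$ implies $|B| \leq C+(2|n|)^C$, and the answer to the question of Tsang and Yip is $\ell=3$ for $k=2$ and $\ell=2$ for all $k \geq 3$. By symmetry, for $k \geq 3$ the product $|A||B|$ is bounded in terms of $k$ and $n$, which answers a question of Yip \cite[Question 1.2]{yip}.\\

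Our second result concerns sets in which only some of the shifted products are squares. Bugeaud and Gyarmati \cite{bgy} showed that among $m$ positive integers there are at most $0.4m^2$ pairs $\{a,b\}$ for which $ab+1$ is a square. This was improved to $3m^2/8$ in \cite{bhp}, where it was conjectured that the number of such pairs is $o(m^2)$. Theorem \ref{th1} and the K\H{o}v\'ari--S\'os--Tur\'an theorem give $O(m^{5/3})$, but one can do better.

\begin{theorem} \label{th2}
Let $n \neq 0$, and let $V$ be a set of $m$ positive integers. Then
$$
\# \Big\{ (a,b) \in V^2:~ab+n \text{ is a square} \Big\} = O \left( m^{3/2}+n^8 m \right),
$$
where the implied constant is absolute.
\end{theorem}

The difficulty in Theorem \ref{th1} comes from those $b$ which are much smaller than $a_r$, but not much smaller than $a_{r-1}$. They correspond to integral points whose height is negligible in comparison with the height of the curve on which they lie, and the usual gap principles do not apply to them. We exchange the roles, and regard $a_r$ as a very large solution of the equations defined by the numbers $b$. For a single $b$ we then have two kinds of approximation. The relations with $a_1, \dots, a_{r-1}$ give an algebraic number all of whose conjugates are very close to one of $k^{r-1}$ fixed points, and the relation with $a_r$ gives an element of $\Q(b^{1/k})$ which is very close to $a_r^{1/k}$. We show that these approximations cannot coexist for many $b$, and the reason is the inequality $k^{r-1}>2$.\\

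Using good approximations to exclude much larger ones is Thue's principle, as developed by Bombieri \cite{bomb}. When the numbers $\log b$ are of nearly equal size we implement it by an interpolation determinant, in the manner of Bombieri--Pila \cite{bp} and Laurent \cite{lau}, together with a Wronskian zero estimate of the type used by Dyson \cite{dys}. When they grow rapidly we follow the outline of the proof of Roth's theorem. In this case each new $b$ may multiply the number of conjugates by $k$, which would normally impose too many conditions on the auxiliary polynomial. However, its relation with $a_r$ also multiplies the number of available coefficients by $k$. The remaining ranges are handled with theorems of Bennett \cite{ben} and Evertse \cite{eve}, which we apply as in \cite{duj,ty} and \cite{bd,yip}, respectively. The proof of Theorem \ref{th2} uses in addition a count of pairs modeled on the argument of Cilleruelo and C\'ordoba \cite{cc} for lattice points on arcs.\\

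Some questions remain. The constant $C$ is effectively computable, but we have not computed it, and the value given by our proof would be very large. The proof says nothing about the solutions $b \leq (2|n|)^C$. Finally, we do not expect the exponent $3/2$ in Theorem \ref{th2} to be optimal; the examples in \cite{bhp} have only about $m (\log m)^{2 \log 2}$ pairs.

\section{Preliminaries}

We keep the notation $k,r,n$ from Theorem \ref{th1}, and set $H=2|n|$. Two positive integers $a,b$ are called \emph{neighbors} if $ab+n$ is a $k$-th power. Roots of positive numbers are taken to be positive, and implied constants depend only on $k$. We write $h$ for the absolute logarithmic Weil height; for a polynomial this is the projective height of its vector of coefficients. We will use the following three known results.\\

\emph{Evertse's theorem} \cite[Theorem 2.1]{eve}. Let $k \geq 3$. There are positive constants $\alpha_k,\beta_k$ such that for all positive integers $a,b$ and all $c>0$ the inequality $|ax^k-by^k| \leq c$ has at most one solution in coprime positive integers $x,y$ with $\max\{ax^k,by^k\}>\beta_k c^{\alpha_k}$.\\

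\emph{Bennett's theorem} \cite[Theorem 3.2]{ben}. Let $c_0,c_1,c_2$ be distinct integers, one of which is zero, and assume that $M=\max_i |c_i| \geq 3$. Let $N>M^9$, $q \geq 1$ and $p_0,p_1,p_2$ be integers. Then
$$
\max_{0 \leq i \leq 2} \left| \sqrt{1+\frac{c_i}{N}}-\frac{p_i}{q} \right| > \frac{q^{-\lambda}}{130N\gamma}, \qquad \lambda=1+\frac{\log(33N\gamma)}{\log \big(1.7N^2 \prod_{i<j}(c_i-c_j)^{-2}\big)},
$$
where $\gamma$ is an explicit function of $c_0,c_1,c_2$ which satisfies $1 \leq \gamma \leq 4M^3$.\\

\emph{Roth's lemma} \cite[Lemma 6.3.7]{bg}. Let $P \neq 0$ be a polynomial in $m$ variables with algebraic coefficients, whose partial degrees are bounded by positive integers $d_1, \dots, d_m$. Let $\theta_1, \dots, \theta_m$ be algebraic numbers, and let $0<\sigma \leq 1/2$. Assume that $d_{j+1}/d_j \leq \sigma$ for $j<m$, and that
$$
\min_j d_j h(\theta_j) \geq \sigma^{-1} \big(h(P)+4md_1 \big).
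$$
Then some partial derivative of $P$, of an order $(\nu_1, \dots, \nu_m)$ with $\sum_j \nu_j/d_j \leq 2m\sigma^{1/2^{m-1}}$, does not vanish at $(\theta_1, \dots, \theta_m)$.\\

We also need a simple way of counting zeros. Let $c_1, \dots, c_m$ be distinct real numbers. On the half-line $s>\max_i(-c_i)$ consider the ring $\mathcal{R}(c_1, \dots, c_m)$ which is spanned over $\C$ by the functions
$$
s^d \prod_{i=1}^m (s+c_i)^{e_i/k}, \qquad d,e_1, \dots, e_m \in \Z_{\geq 0}.
$$
An element has \emph{degree at most $E$} if it is a linear combination of such terms with $d+\sum_i e_i/k \leq E$. The $k^m$ terms with $d=0$ and $0 \leq e_i<k$ have different monodromy, and so they are linearly independent over $\C(s)$. Multiplying the roots $(s+c_i)^{1/k}$ by $k$-th roots of unity, we obtain $k^m$ conjugates of any element. If the element is non-zero and has degree at most $E$, then the product of these conjugates is a non-zero polynomial of degree at most $k^mE$. Hence such an element has at most $k^mE$ zeros on the half-line, counted with multiplicity.\\

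The first lemma deals with very large neighbors.

\begin{lemma} \label{large}
There is a constant $R_0 \geq 1$, depending only on $k$, such that the following holds. Let $\mathcal{U}$ be a finite set of positive integers, and let $U=H \max \mathcal{U}$. Then the number of common neighbors $v \geq U^{R_0}$ of the elements of $\mathcal{U}$ is at most two if $|\mathcal{U}|=r$, and at most one if $|\mathcal{U}|=6$.
\end{lemma}

\begin{proof}
Write $u_1<\dots<u_m$ for the elements of $\mathcal{U}$, and set $x_i=(u_iv+n)^{1/k}$. First let $k \geq 3$. We have
$$
u_2x_1^k-u_1x_2^k=n(u_2-u_1) \neq 0.
$$
Thus $d=\gcd(x_1,x_2)$ satisfies $d^k \leq U$, and the coprime pair $(x_1/d,x_2/d)$ determines $d$ and $v$. This pair solves $|u_2x^k-u_1y^k| \leq U$, and $(x_1/d)^k \geq v/(2U)$. If $R_0$ is large, then by Evertse's theorem there is at most one $v$.\\

Now let $k=2$, so that $m \in \{3,6\}$. Let $v'>v$ be a second common neighbor, and set $x_i'=\sqrt{u_iv'+n}$. We will show that for large $R_0$ we have
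\begin{equation} \label{gaps}
v^{2m-3.1} \leq v' \leq v^8.
\end{equation}
This is enough, since $8.9>8$ and $2.9^2>8$.

For the upper bound let $i \in \{1,2\}$, and put
$$
\theta_i=\frac{x_i}{x_3}\sqrt{\frac{u_3}{u_i}}, \qquad \theta_i'=\frac{x_i'}{x_3'}\sqrt{\frac{u_3}{u_i}}.
$$
Then $\theta_i=\sqrt{1+c_i/N}$ with $N=3u_1u_2x_3^2$, $c_1=3nu_2(u_3-u_1)$ and $c_2=3nu_1(u_3-u_2)$, and the numbers $c_0=0,c_1,c_2$ are distinct. Also $\theta_i'=1+O(U/v')$. So $\theta_i\theta_i'$ is a rational number with denominator $q=u_1u_2x_3x_3'$ which differs from $\theta_i$ by $O(U/v')$. We apply Bennett's theorem with $p_0=q$. Here $M \leq 3U^2$, and
$$
\log N=\log v+O(\log U), \quad \log q=\tfrac12 \log (vv')+O(\log U), \quad \lambda=\tfrac32+O(1/R_0).
$$
We obtain
$$
\log v' \leq \log v+\tfrac34 \log(vv')+O \left( R_0^{-1} \log v' \right),
$$
and therefore $\log v' \leq (7+O(1/R_0)) \log v$.

For the lower bound consider $g(z)=\sqrt{(v+z)(v'+z)}$, and let $\delta$ be the divided difference of $g$ at the $m$ points $n/u_i$. Since $g(n/u_i)=x_ix_i'/u_i$, the number $\delta$ is rational, with denominator at most $U^{O(1)}$. By the mean value theorem $\delta=g^{(m-1)}(z_0)/(m-1)!$ for some real $z_0$ with $|z_0| \leq |n|$. We have
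$$
g''(z)=-\tfrac14 (v'-v)^2 (v+z)^{-3/2}(v'+z)^{-3/2}.
$$
When this is differentiated $m-3$ times by the Leibniz rule, all terms have the same sign at $z_0$. Hence $\delta \neq 0$. Cauchy's estimate on the circle $|z-z_0|=v/2$ now gives
$$
U^{-O(1)} \leq |\delta| \leq 2\sqrt{vv'}\, (2/v)^{m-1}.
$$
So $v' \geq v^{2m-3}U^{-O(1)}$, and \eqref{gaps} follows.
\end{proof}

Next we record the standard upper bound for an interpolation determinant, in the form in which we will need it.

\begin{lemma} \label{det}
Let $\omega,\alpha>0$ and $M \geq 1$, and let $(p,l)$ run through the pairs of integers with $p \geq 0$ and $0 \leq l<M$. Assume that the entries of an $L \times L$ determinant $\Delta$ have the form $\sum_{p,l} \rho_i(p,l)c_j(p,l)$, where $i$ is the row, $j$ is the column, and
$$
|\rho_i(p,l)| \leq 2^{-p}e^{-p\omega-l\alpha}, \qquad |c_j(p,l)| \leq 1.
$$
Then $|\Delta| \leq (2ML)^Le^{-S}$, where $S$ is the minimum of $\sum (p\omega+l\alpha)$ over all sets of $L$ distinct pairs.
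\end{lemma}

\begin{proof}
By linearity in the rows, $\Delta$ is the sum of
$$
\det \big(c_j(p_i,l_i) \big)_{i,j} ~\prod_{i=1}^L \rho_i(p_i,l_i)
$$
over all sequences of $L$ pairs $(p_i,l_i)$. A term vanishes if two of its pairs coincide, and otherwise its absolute value is at most $L!\, e^{-S} \prod_i 2^{-p_i}$. It remains to note that $\sum_{p,l}2^{-p}=2M$.
\end{proof}

The following two lemmas are the main part of the argument. In both of them $a_1<\dots<a_r$ are positive integers, and $a_r$ may be arbitrarily large.

\begin{lemma} \label{short}
For every $R \geq 1$ there is an integer $T$, depending only on $k$ and $R$, such that the following holds. If $Z \geq H^T$ and $a_{r-1} \leq Z^R$, then $a_1, \dots, a_r$ have at most $T$ common neighbors in $[Z,Z^{1.01}]$.
\end{lemma}

\begin{proof}
We choose $R'$ large in terms of $k$ and $R$, and then $T$ large in terms of $k,R,R'$. Assume that $b_1, \dots, b_J$ are distinct common neighbors in the interval, where $J>T$. Set
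$$
\alpha=\log a_r, \qquad \beta=\log Z, \qquad \omega=0.99\beta/k.
$$
As $T$ is large, we have $\beta \geq R'$ and
\begin{equation} \label{omega}
(H/Z)^{1/k} \leq e^{-\omega}/2.
\end{equation}

First consider the case $\alpha \geq R'\beta$. Let
$$
M=100k, \qquad D=\left\lfloor \frac{50\alpha}{\beta} \right\rfloor, \qquad E=D+102, \qquad I=\left\lfloor \frac{\alpha}{(2R+4)\beta} \right\rfloor.
$$
We use the $L=k^{r-1}DM$ functions
\begin{equation} \label{funcs}
f(s,u)=s^{d+m/k}\,u^m \prod_{i<r}(a_is+n)^{e_i/k},
\end{equation}
where $0 \leq d<D$, $0 \leq m<M$ and $0 \leq e_i<k$. They are linearly independent. Put $u_j=(a_r+n/b_j)^{1/k}$. These numbers are distinct, and $u_jb_j^{1/k}$ is an integer. Consider the matrix whose columns are indexed by the functions \eqref{funcs}, whose rows are indexed by the pairs $(j,\nu)$ with $1 \leq j \leq J$ and $0 \leq \nu<I$, and whose entries are
\begin{equation} \label{entries}
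\frac{1}{\nu!} \frac{\partial^\nu f}{\partial s^\nu}(b_j,u_j).
\end{equation}

We claim that this matrix has rank $L$. Otherwise there is a non-zero linear combination $F(s,u)=\sum_{m<M}F_m(s)u^m$ of the functions \eqref{funcs} such that $F(s,u_j)$ vanishes to order at least $I$ at $s=b_j$, for every $j$. The functions $F_m$ lie in $\mathcal{R}=\mathcal{R}(0,n/a_1, \dots, n/a_{r-1})$ and have degree at most $E$. Choose a basis $G_1, \dots, G_g$ of their linear span, so that $1 \leq g \leq M$, and let $W \neq 0$ be the Wronskian of this basis. For all but at most $M$ values of $j$ the function $F(s,u_j)$ is a non-trivial linear combination of $G_1, \dots, G_g$, and then $W$ vanishes to order at least $I-M$ at $b_j$. Let $Q=s\prod_{i<r}(a_is+n)$. The derivation $Q\, d/ds$ maps $\mathcal{R}$ into itself and raises degrees by at most $2$, and the Wronskian with respect to this derivation is $Q^{g(g-1)/2}W$. So this is a non-zero element of $\mathcal{R}$ of degree at most $M(E+2M)$, and counting its zeros gives
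$$
(J-M)(I-M) \leq k^rM(E+2M).
$$
For large $R'$ we have $I \geq 2M$ and $E+2M=O(RI)$. Thus $J=O(R)$, which is false for large $T$. This proves the claim.\\

Let $\Delta$ be a non-zero $L \times L$ minor. To bound it from below, put $N_j=k^2b_j\prod_{i<r}(a_ib_j+n)$, so that $N_j \leq Z^{2R+4}$. The values $f(b_j,u_j)$ are integers, and the power series $(1+k^2y)^{1/k}$ has integer coefficients. Hence $f(b_j+N_jy,u_j) \in \Z[[y]]$, which means that the row $(j,\nu)$ becomes integral after multiplication by $N_j^\nu$. By the choice of $I$ it follows that
\begin{equation} \label{lower}
\frac{1}{L} \log |\Delta| \geq -\alpha.
\end{equation}

To bound $\Delta$ from above we substitute $z=s^{-1/k}$ and $u=a_r^{1/k}(1+w)$. Then $f=\kappa s^E\varphi(z,w)$, where
$$
\kappa=a_r^{m/k}\prod_{i<r}a_i^{e_i/k}, \qquad \varphi(z,w)=z^{p_0}(1+w)^m\prod_{i<r} \left(1+\frac{nz^k}{a_i} \right)^{e_i/k},
$$
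and $p_0=kE-kd-m-\sum_ie_i \geq 0$. By Cauchy's estimate the coefficient of $z^pw^l$ in $\varphi$ can be written as $2^{M+2}|n|^{p/k}c(p,l)$ with $|c(p,l)| \leq 1$, and it vanishes for $l \geq M$. The value $w_j$ which corresponds to $u_j$ satisfies $|w_j| \leq e^{-\alpha}$. By Cauchy's estimate on $|s-b_j|=b_j/2$ and by \eqref{omega},
$$
\left| |n|^{p/k}\, w_j^l\, \frac{1}{\nu!}\frac{d^\nu}{ds^\nu}s^{E-p/k} \Big|_{s=b_j} \right| \leq \left(2Z^{1.01} \right)^E\, 2^{-p}e^{-p\omega-l\alpha}.
$$
So Lemma \ref{det} applies after each column has been divided by $2^{M+2}\kappa\,(2Z^{1.01})^E$. The mean value of $\log \kappa$ over the columns is at most $50\alpha+2R\beta$. Since $R' \leq \beta \leq \alpha/R'$, we obtain
\begin{equation} \label{upper}
\frac{1}{L} \log |\Delta| \leq 100.5\alpha+O \left(\frac{R\alpha}{R'} \right)-\frac{S}{L}.
\end{equation}
By a comparison of areas, for $y \geq 0$ there are at most $(y+2\alpha)^2/(2\omega\alpha)$ pairs $(p,l)$ with $p\omega+l\alpha \leq y$. So the $j$-th smallest of these values is at least $\sqrt{2j\omega\alpha}-2\alpha$. Using $k^{r-1} \geq 3$ we get
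$$
\frac{S}{L} \geq \frac23 \sqrt{2L\omega\alpha}-2\alpha \geq \frac23 \sqrt{594(50\alpha-\beta)\alpha}-2\alpha \geq 112\alpha.
$$
For large $R'$ this makes \eqref{lower} and \eqref{upper} incompatible.\\

Now consider the case $\alpha<R'\beta$, in which one variable is enough. Let $D=\lceil 100R' \rceil$, $E=D+3$ and $L=k^rD$, and use the functions
$$
f(s)=s^d\prod_{i \leq r}(a_is+n)^{e_i/k}, \qquad 0 \leq d<D, \quad 0 \leq e_i<k.
$$
A non-trivial linear combination of them has at most $k^rE<J$ zeros. Thus the integer matrix with entries $f(b_j)$ has a non-zero $L \times L$ minor $\Delta$. As before we write $f=\kappa s^E\varphi(z)$, where now $\kappa \leq Z^{3R'}$ and the coefficient of $z^p$ in $\varphi$ has absolute value at most $8|n|^{p/k}$. Lemma \ref{det}, with $M=1$, gives
$$
0 \leq \frac{1}{L}\log|\Delta| \leq 3R'\beta+E\log \left(2Z^{1.01} \right)+\log(16L)-\frac{(L-1)\omega}{2}.
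$$
For large $T$ the first three terms on the right add up to at most $(1.05D+4)\beta$, while $(L-1)\omega/2 \geq (1.48D-1)\beta$. This is again a contradiction.
\end{proof}

\begin{lemma} \label{lacunary}
There are an integer $t$ and a number $R_1 \geq 1$, depending only on $k$, such that $a_1, \dots, a_r$ cannot have common neighbors $b_1, \dots, b_t$ for which each term of the sequence
$$
\log (Ha_{r-1}),~\log b_1,~\dots,~\log b_t,~\log a_r
$$
is at least $R_1$ times the preceding one.
\end{lemma}

\begin{proof}
Fix $t$ so large that
\begin{equation} \label{tchoice}
12k^{r+1}t\,e^{-t/50} \leq 1/2,
\end{equation}
and assume that such neighbors exist. We set
$$
U=Ha_{r-1}, \qquad \alpha=\log a_r, \qquad \beta_j=\log b_j, \qquad D_j=\lfloor 30\alpha/\beta_j \rfloor.
$$
In this proof $o(1)$ denotes a quantity which tends to zero as $R_1 \to \infty$, uniformly in all data except $k$. Thus
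\begin{equation} \label{sizes}
\beta_j=o(\alpha), \qquad D_j\log U=o(\alpha), \qquad D_j\beta_j=30\alpha+o(\alpha).
\end{equation}
Let $K$ be the number field generated by the $k$-th roots of $a_1, \dots, a_{r-1},b_1, \dots, b_t$. An embedding $\tau:K \to \C$ multiplies these roots by certain $k$-th roots of unity $\varepsilon_1, \dots, \varepsilon_{r-1},\sigma_1, \dots, \sigma_t$. For any such tuple $(\varepsilon,\sigma)$ of roots of unity we write $\delta_j=(\varepsilon_i\sigma_j)_{i<r}$. Furthermore, let
$$
x_{ij}=(a_ib_j+n)^{1/k} \in \Z, \qquad u_j=x_{rj}b_j^{-1/k}=(a_r+n/b_j)^{1/k} \in K.
$$

We begin by constructing non-zero algebraic integers $\xi_j,\eta_j \in K$, pairs of independent linear forms $\Lambda_\delta,\Lambda_\delta'$ in two variables $X,Y$, and numbers $\mu_\delta \in [-1/2,1/2]$, with the following properties.
\begin{itemize}
\item[(a)] For every $\tau$ and $j$ we have, with $\delta=\delta_j$,
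$$
|\Lambda_{\delta}(\tau\xi_j,\tau\eta_j)| \leq U^{O(1)}b_j^{\mu_{\delta}-1}, \qquad |\Lambda_{\delta}'(\tau\xi_j,\tau\eta_j)| \leq U^{O(1)}b_j^{\mu_{\delta}}.
$$
\item[(b)] For every $j$ the mean value of $\mu_{\delta_j}$ over all $\tau$ is at most $1/3$.
\item[(c)] We have $h(\xi_j/\eta_j) \geq k^{1-r}\log(b_j/U)$.
\end{itemize}
For $k \geq 3$ we take
$$
\xi_j=x_{1j}, \qquad \eta_j=(a_1b_j)^{1/k}, \qquad \Lambda_\delta=\delta X-Y, \qquad \Lambda_\delta'=Y, \qquad \mu_\delta=1/k.
$$
Then (b) is clear, and (a) and (c) follow from $(\xi_j/\eta_j)^k=1+n/(a_1b_j)$. For $k=2$ we take
$$
\xi_j=\sqrt{a_2} \left(x_{1j}-\sqrt{a_1b_j} \right), \qquad \eta_j=\sqrt{a_1} \left(x_{2j}-\sqrt{a_2b_j} \right),
$$
and
$$
\begin{array}{c|cccc}
\delta & (1,1) & (1,-1) & (-1,1) & (-1,-1) \\ \hline
\Lambda_\delta & a_1X-a_2Y & X & Y & X-Y \\
\Lambda_\delta' & Y & Y & X & Y \\
\mu_\delta & -1/2 & 1/2 & 1/2 & 1/2
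\end{array}
$$
Writing $\rho_i=\sqrt{1+n/(a_ib_j)}=1+n/(2a_ib_j)+O(n^2/b_j^2)$, we have
$$
(\tau\xi_j,\tau\eta_j)=\pm\sqrt{a_1a_2b_j}~ \big(\varepsilon_1\sigma_j\rho_1-1,~\varepsilon_2\sigma_j\rho_2-1 \big),
$$
which gives (a). None of the numbers $a_1b_j$, $a_2b_j$, $a_1a_2$ is a square. Indeed, the right-hand sides of
$$
x_{ij}^2-a_ib_j=n, \qquad (a_2x_{1j})^2-a_1a_2x_{2j}^2=na_2(a_2-a_1)
$$
are non-zero and of absolute value less than $x_{1j}$, so the left-hand sides cannot be differences of two squares. Hence $\Q(\sqrt{a_1b_j},\sqrt{a_2b_j})$ has degree four, and each value of $\delta_j$ occurs for one quarter of the embeddings. So the mean value in (b) is $1/4$. Finally, $|\tau(\xi_j/\eta_j)| \geq b_j/U$ when $\delta_j=(-1,1)$, which gives (c).\\

Next we construct an auxiliary polynomial
$$
F(X,Y;w)=\sum_{c \in \{0, \dots, k-1\}^t} f_c(X_1,Y_1, \dots, X_t,Y_t)\, w_1^{c_1}\cdots w_t^{c_t}
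$$
with integer coefficients, where each $f_c$ is homogeneous of degree $D_j$ in $(X_j,Y_j)$. It has $k^t\Pi$ coefficients, where $\Pi=\prod_j(D_j+1)=e^{o(\alpha)}$. For each of the $k^{t+r-1}$ tuples $(\varepsilon,\sigma)$ we substitute
$$
w_j=\sigma_j^{-1}z^{-1} \left(1+nz^k/b_j \right)^{1/k},
$$
and expand the result in the form
\begin{equation} \label{expand}
\sum_{l>-kt} ~\sum_{i} A_{\varepsilon,\sigma}(i,l)\, z^l \prod_{j=1}^t \Lambda_{\delta_j}(X_j,Y_j)^{i_j}\Lambda_{\delta_j}'(X_j,Y_j)^{D_j-i_j},
\end{equation}
where $i=(i_1, \dots, i_t)$ and $0 \leq i_j \leq D_j$. We require that
\begin{equation} \label{vanish}
A_{\varepsilon,\sigma}(i,l)=0 \qquad \text{whenever} \qquad \sum_{j=1}^t\frac{i_j}{D_j}<\frac{2t}{5} \quad \text{and} \quad l<11kt.
\end{equation}
Each $A_{\varepsilon,\sigma}(i,l)$ is a linear form in the coefficients of $F$, defined over the $k$-th cyclotomic field. The Taylor coefficients of $\prod_j(1+nz^k/b_j)^{c_j/k}$ are bounded by $2^t$, and the changes of basis contribute factors of size at most $U^{O(\sum D_j)}$. So by \eqref{sizes} the coefficients of these linear forms, and their conjugates, are bounded by $e^{o(\alpha)}$, uniformly in $l$. For $l<11kt$ they become algebraic integers after multiplication by $a_1^{\sum D_j}(k^2b_1\cdots b_t)^{12t}=e^{o(\alpha)}$. Each condition in \eqref{vanish} therefore amounts to at most $k$ linear equations with integer coefficients of size at most $e^{o(\alpha)}$.

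If $i$ is chosen uniformly at random, then the $i_j/D_j$ are independent, lie in $[0,1]$ and have mean $1/2$. By Hoeffding's inequality \cite{hoe}, at most $e^{-t/50}\Pi$ tuples $i$ occur in \eqref{vanish}. By \eqref{tchoice} the total number of equations is at most
$$
k \cdot k^{t+r-1} \cdot 12kt \cdot e^{-t/50}\Pi \leq \tfrac12 k^t\Pi.
$$
Siegel's lemma now provides a solution $F \neq 0$ whose coefficients are bounded by $e^{o(\alpha)}$. For this $F$ we have $|A_{\varepsilon,\sigma}(i,l)| \leq e^{o(\alpha)}$ for all $\varepsilon,\sigma,i,l$.\\

We now show that a derivative of $F$ of low order does not vanish at our point. Let
$$
P(X_1, \dots, X_t,s)=\prod_\sigma F \Big(X,(1, \dots, 1);~\big(\sigma_j(s+n/b_j)^{1/k} \big)_{j \leq t} \Big),
$$
where $\sigma$ runs through all $t$-tuples of $k$-th roots of unity. This is the norm of a non-zero polynomial with coefficients in $\mathcal{R}(n/b_1, \dots, n/b_t)$, so it is a non-zero polynomial, and its coefficients are rational. Its degree in $X_j$ is at most $d_j=k^tD_j$, and its degree in $s$ is at most $d_{t+1}=k^tt$. There are $O(1)$ factors, so that $h(P)=o(\alpha)$ by \eqref{sizes}. Moreover, $d_1=o(\alpha)$ and $d_{j+1}/d_j=o(1)$ for $1 \leq j \leq t$, while by (c) the numbers $d_jh(\xi_j/\eta_j)$ and $d_{t+1}h(a_r)$ are all at least $\alpha$. By Roth's lemma some derivative of $P$, of an order with $\sum_{j \leq t+1}\nu_j/d_j=o(1)$, does not vanish at $(\xi_1/\eta_1, \dots, \xi_t/\eta_t,a_r)$. Since $d_{t+1}$ is a constant, we have $\nu_{t+1}=0$ when $R_1$ is large. The polynomial $F(X,(1, \dots, 1);u)$ is a factor of $P(X,a_r)$. By the Leibniz rule and homogeneity, after decreasing the $\nu_j$ if necessary, we conclude that
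$$
\Theta=\frac{1}{\nu_1!\cdots\nu_t!}\, \frac{\partial^{\nu_1+\dots+\nu_t}F}{\partial X_1^{\nu_1}\cdots\partial X_t^{\nu_t}}(\xi,\eta;u) \neq 0, \qquad \text{where} \qquad \sum_{j=1}^t \nu_j\beta_j=o(\alpha).
$$
The number $b_1\cdots b_t\Theta$ is a non-zero algebraic integer in $K$, and thus
\begin{equation} \label{norm}
\frac{1}{[K:\Q]}\sum_\tau\log|\tau\Theta| \geq -o(\alpha).
\end{equation}

On the other hand, $\tau\Theta$ is obtained by differentiating \eqref{expand}, for the tuple $(\varepsilon,\sigma)$ which belongs to $\tau$, and evaluating at $(X,Y)=(\tau\xi,\tau\eta)$ and $z=e^{-\alpha/k}$. The derivative of order $\nu_j$ of the $j$-th factor, divided by $\nu_j!$, is a combination of terms $\Lambda^{i'}(\Lambda')^{D_j-\nu_j-i'}$ with $i' \geq i_j-\nu_j$, whose coefficients are bounded by $U^{O(D_j)}$. By (a) its absolute value is at most
$$
U^{O(D_j)}\, b_j^{\mu_{\delta_j}D_j-i_j+2\nu_j}.
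$$
By \eqref{sizes}, the term with index $(i,l)$ is thus bounded by
$$
\exp \left( 30\alpha\sum_{j=1}^t\mu_{\delta_j}-\alpha \left( 30\sum_{j=1}^t\frac{i_j}{D_j}+\frac{l}{k} \right)+o(\alpha) \right).
$$
For a term which is not excluded by \eqref{vanish} the inner parenthesis is at least $11t$, since either $l \geq 11kt$, or $30\sum_j i_j/D_j \geq 12t$ and $l>-kt$. There are $e^{o(\alpha)}$ tuples $i$, and the sum over $l$ is geometric with ratio at most $1/2$. Hence
$$
\log|\tau\Theta| \leq 30\alpha\sum_{j=1}^t\mu_{\delta_j}-11t\alpha+o(\alpha).
$$
By (b) the mean value of the right-hand side is at most $-t\alpha+o(\alpha)$. For large $R_1$ this contradicts \eqref{norm}.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Let $R=\max\{R_0,R_1\}$, let $t$ be as in Lemma \ref{lacunary}, and let $T$ be the number which Lemma \ref{short} provides for the parameter $2R$. Choose an integer $g$ with $1.01^g \geq 4R^2$, and set
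$$
C=2R+7+(t+1)gT.
$$
Consider the common neighbors $b>H^C$ of $a_1, \dots, a_r$.\\

By Lemma \ref{large}, at most two of them satisfy $b \geq (Ha_r)^R$. Furthermore, at most five of them satisfy $b^{2R} \leq a_{r-1}$. Indeed, if $\mathcal{U}$ were a set of six such numbers, then $a_{r-1}$ and $a_r$ would be two common neighbors of its elements, both at least $(H\max\mathcal{U})^{R_0}$, which is excluded by the same lemma. So apart from seven exceptions all $b$ belong to the set $\mathcal{B}$ of common neighbors for which
$$
b>H^C, \qquad a_{r-1}<b^{2R}, \qquad b<(Ha_r)^R.
$$

For every $b \in \mathcal{B}$ we may apply Lemma \ref{short} with $Z=b$, and find that $[b,b^{1.01}]$ contains at most $T$ elements of $\mathcal{B}$. Thus, when we move $T$ places forward in the increasing enumeration of $\mathcal{B}$, the logarithm grows by a factor of at least $1.01$. Assume that $|\mathcal{B}|>(t+1)gT$. Then there are $b_0, \dots, b_{t+1} \in \mathcal{B}$ with
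$$
\log b_{j+1} \geq 4R^2\log b_j, \qquad 0 \leq j \leq t.
$$
At the lower end of this sequence we have
$$
\log(Ha_{r-1}) \leq (2R+1)\log b_0 \leq \frac{\log b_1}{R}.
$$
At the upper end, since $C \geq 2R$,
$$
\log b_{t+1}<R\log H+R\log a_r \leq \tfrac12\log b_{t+1}+R\log a_r,
$$
and so $\log a_r \geq (2R)^{-1}\log b_{t+1} \geq R\log b_t$. Hence $b_1, \dots, b_t$ form a sequence of the kind which is ruled out by Lemma \ref{lacunary}. We conclude that $|\mathcal{B}| \leq (t+1)gT$, and that there are at most $C$ common neighbors $b>H^C$. This completes the proof of Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}

In this section $k=2$. We first establish a gap principle for two numbers: if $H \leq a<a'$, and if $b_1<\dots<b_t$ are common neighbors of $a$ and $a'$, where $t \geq 2$ is arbitrary, then
\begin{equation} \label{pairgap}
\frac{b_t}{b_1} \geq \frac{a}{H^2(a')^{2/t}}.
\end{equation}
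Write $q=a'-a$, $x_j=\sqrt{ab_j+n}$, $y_j=\sqrt{a'b_j+n}$ and $\Delta_{jl}=x_jy_l-x_ly_j$. We have
$$
\Delta_{jl}\,(x_jy_l+x_ly_j)=nq(b_l-b_j), \qquad x_jy_l+x_ly_j \geq \sqrt{aa'b_jb_l}.
$$
Thus for $j \neq l$,
\begin{equation} \label{small}
0<2|\Delta_{jl}| \leq \frac{Hq}{\sqrt{aa'}}\sqrt{\frac{b_t}{b_1}}.
\end{equation}
Since $q$ divides $y_j^2-x_j^2$, we can write $q=d_je_j$ with positive integers $d_j \mid y_j-x_j$ and $e_j \mid y_j+x_j$. The identity
$$
2\Delta_{jl}=(y_l-x_l)(y_j+x_j)-(y_j-x_j)(y_l+x_l)
$$
shows that $2\Delta_{jl}$ is divisible by $G_{jl}=\gcd(d_j,d_l)\gcd(e_j,e_l)$.

For every prime power $p^i$ which divides $q$, where $i \geq 1$, split the indices $1, \dots, t$ into two classes, according to whether $p^i$ divides $d_j$ or not. The exponent of $p$ in $G_{jl}$ is the number of $i$ for which $j$ and $l$ lie in the same class. By the Cauchy--Schwarz inequality, in each of these partitions at least $t^2/2-t$ ordered pairs $j \neq l$ lie in a common class. Consequently
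$$
\frac{1}{t(t-1)}\sum_{j \neq l}\log G_{jl} \geq \frac{t^2/2-t}{t(t-1)}\log q \geq \left(\frac12-\frac1t \right)\log q.
$$
So $2|\Delta_{jl}| \geq q^{1/2-1/t}$ for some pair $j \neq l$. Together with \eqref{small} and $q<a'$ this gives \eqref{pairgap}.\\

Now let $V$ be as in the theorem, and let $R=R_0$. There are $O(n^8m)$ pairs in which the two entries coincide or one of them is smaller than $H^8$. We may therefore assume that all elements of $V$ are at least $H^8$, and count the edges of the graph on $V$ in which distinct neighbors are joined. An edge with endpoints $u<v$ is called \emph{long} if $v \geq u^{2R}$, and \emph{short} otherwise.\\

Let $d^+(u)$ be the number of long edges whose smaller endpoint is $u$. If $u$ is the smaller endpoint of a long edge to $v$, then $v \geq (Hu)^R$. By Lemma \ref{large}, for any two vertices there are at most five smaller vertices which are joined to both of them by long edges. Hence
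$$
\sum_{u \in V}\binom{d^+(u)}{2} \leq 5\binom{m}{2}.
$$

Let $d(b)$ be the number of short edges at $b$. If two vertices $a<a'$ are both joined to some $b$ by short edges, then $b<a^{2R}$ and $a'<a^{4R^2}$. For $t=\lceil 32R^2 \rceil$ the right-hand side of \eqref{pairgap} is then at least $\sqrt{a}$. So among any $t$ such vertices $b$ the largest is at least $\sqrt{a}$ times the smallest. As all of them lie in $[1,a^{2R})$, there are at most $(4R+1)t$ of them. Hence
$$
\sum_{b \in V}\binom{d(b)}{2} \leq (4R+1)t\binom{m}{2}.
$$
By the Cauchy--Schwarz inequality, the last two displays imply that $\sum_u d^+(u)$ and $\sum_b d(b)$ are both $O(m^{3/2})$. This completes the proof of Theorem \ref{th2}.

\end{document}
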